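\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\vep}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Cp}{Cap}

\title{Extremal clustering in the subexponential Gumbel domain\\ over the whole range of long memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
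We study the extremes of stationary infinitely divisible processes driven by a null recurrent Markov chain with memory parameter $\beta$. The marginal tail is subexponential and in the Gumbel maximum domain of attraction, and its negative logarithm is asymptotically concave and regularly varying with index $\alpha$. We prove a limit theorem in the space of random sup-measures for all $0<\beta<1$ and $0\le\alpha\le1$, including the critical values $\beta=1/2,2/3,\ldots$. The limits depend on one further parameter $\kappa\in[0,1]$. If $\kappa<1$, the extremes cluster on intersections of stable regenerative sets. If $\kappa=1$, the limit is independently scattered, although the memory is long.
\end{abstract}

\section{Introduction}

This paper describes how extreme values cluster when a stationary process has long memory and its marginal tail is subexponential but lighter than any power. Under weak dependence, the maximum of $n$ observations is normalized as in the i.i.d.\ case and the clusters of extremes have bounded size. Under long range dependence a cluster may spread over the whole observation window. It is then natural to study the random sup-measures
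\[
M_n(B)=\max_{t\in nB}X_t,\qquad B\subset[0,1].
\]

In the standard model for this phenomenon, $(X_t)$ is infinitely divisible, and each jump of the noise acts at the times when a null recurrent Markov chain visits the origin. The return time has tail index $\beta\in(0,1)$, and the memory grows with $\beta$. For regularly varying marginal tails the limits were found by Lacaux and Samorodnitsky \cite{LS} and, for every $\beta$, by Samorodnitsky and Wang \cite{SW}.

In the Gumbel domain, write the tail as $e^{-q(x)}$, with $q$ regularly varying of index $\alpha$. Chen and Samorodnitsky \cite{CS1} treated $\beta<1/2$ and $\alpha=0$, under several growth conditions on $q$. In \cite{CS2} they treated $\beta<1/2$ and $0<\alpha<1$, and left $\beta>1/2$ open. Chen \cite{C} treated $\alpha=0$, again under growth conditions, for $\beta>1/2$ other than the \emph{critical} values $1/2,2/3,3/4,\ldots$. To our knowledge, no limit theorem was available when $\alpha>0$ and $\beta>1/2$, when $\alpha=1$, or at any critical value. Chen and Wei \cite{CW} study a renewal problem connected with the critical case; we do not use their result.

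Our theorem covers all pairs $(\alpha,\beta)$ and needs no growth conditions. Let $m$ be the largest integer below $1/(1-\beta)$. An extreme value is produced mainly by $m+1$ jumps. The limit is determined by $\beta$ and by the ratio $\kappa$ between the scale on which the last of these jumps fluctuates and the scale on which the first one does:
\[
\begin{array}{c|c|c}
 & \beta\text{ not critical} & \beta\text{ critical}\\ \hline
\alpha=0 & \kappa=0 & \text{any }\kappa\in[0,1]\\
0<\alpha<1 & 0<\kappa<1 & \kappa=1\\
\alpha=1 & \kappa=1 & \kappa=1
\end{array}
\]
When $\kappa=0$, each intersection of $m$ stable regenerative sets carries a single extreme value. When $0<\kappa<1$, it carries a Poisson family of values placed according to its local time; for $m=1$ this is the picture found in \cite{CS2}. When $\kappa=1$, the clusters shrink to points. At a critical $\beta$ the centering also contains a term due to an $(m+2)$nd jump. An independently scattered limit at criticality was found earlier, for a multiple-stable model with power tails, by Bai and Wang \cite{BW}, whose proof also uses Poisson approximation.

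Section \ref{s:pre} collects the background, states the renewal estimates and defines the limits. Section \ref{s:proc} introduces the processes and gives examples. The limit theorem is stated and proved in Section \ref{s:main}. Appendices \ref{a:ren} and \ref{a:tail} prove the renewal estimates and the tail estimates.

We write $a_n\lesssim b_n$ for $a_n=O(b_n)$, and $a_n\asymp b_n$ if also $b_n\lesssim a_n$. The letters $B,B_i$ denote subintervals of $[0,1]$ of positive length $|B|,|B_i|$, and $nB$ stands for $nB\cap\mathbb Z$. An event holds \emph{with high probability} if its probability tends to $1$. Standard facts on regular variation are taken from \cite{BGT}.

\section{Preliminaries}\label{s:pre}

\subsection{Subexponential tails in the Gumbel domain}

We consider distributions $H$ on $[0,\infty)$ with
\begin{equation}\label{e:H}
\bar H(x)=e^{-q(x)},\qquad q(x)=\int_0^x\frac{dy}{h(y)},
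\end{equation}
where $h$ is positive, nondecreasing and absolutely continuous, and $h'(x)\to0$. Then $q$ is concave and $H$ is in the Gumbel domain. If $H$ is subexponential, that is, $\overline{H*H}\sim2\bar H$, then $h(x)\to\infty$ and $\overline{H^{*j}}\sim j\bar H$ for every $j$.

Only the behavior at infinity matters here. Indeed, $D(x)=q(x)-xq'(x)$ is eventually nondecreasing and $q(x)/x=\int_x^\infty D(y)y^{-2}dy$, so $D(x)\to\infty$. Hence a subexponential tail that has the form \eqref{e:H} for large $x$, up to a constant factor, can be given that form exactly by changing it on a bounded interval.

Let $\phi$ be the inverse of $q$, with $\phi=0$ on $(-\infty,0]$, and let $V(x)=\phi(\log x)$. The function $\phi$ is convex, $\phi'=h\circ\phi$, and $(\log\phi')'=h'\circ\phi\to0$. Therefore
\begin{equation}\label{e:loc}
\phi'(s+O(1))\sim\phi'(s),\qquad \phi'(s)=o(\phi(s)).
\end{equation}
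If $q$ is regularly varying with index $\alpha\in[0,1]$, then inversion and convexity give, for $\lambda>1$,
\begin{equation}\label{e:rv}
\phi(\lambda s)/\phi(s)\to\lambda^{1/\alpha},\qquad \phi'(\lambda s)/\phi'(s)\to\lambda^{1/\alpha-1}.
\end{equation}
Both limits are infinite when $\alpha=0$.

\subsection{Stable regenerative sets}

Fix $\beta\in(0,1)$, let $m$ be the largest integer below $1/(1-\beta)$, and put
\[
k=m+1,\qquad \gamma=\frac1{1-\beta}-m\in(0,1].
\]
Thus $\beta$ is critical exactly when $\gamma=1$.

Let $R_1,R_2,\ldots$ be i.i.d.\ random closed subsets of $[0,1]$. Each is the restriction to $[0,1]$ of the closed range of a $\beta$-stable subordinator whose starting point has distribution function $x^{1-\beta}$ on $[0,1]$. Write $R_S=\bigcap_{j\in S}R_j$. If $\#S>m$, then $R_S=\emptyset$ a.s.\ \cite[Lemma 3.1]{SW}.

Let $\cL_j$ be the local time measure of $R_j$, normalized so that $\EE\cL_j$ is Lebesgue measure. For $\#S=m$, divide $B$ into $p$ equal intervals $B_1,\ldots,B_p$ and set
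\begin{equation}\label{e:LS}
\cL_S(B)=\lim_{p\to\infty}\sum_{i=1}^p|B_i|\prod_{j\in S}\frac{\cL_j(B_i)}{|B_i|}.
\end{equation}
We check in Appendix \ref{a:ren} that this limit exists in $L^2$. It defines a random measure on $R_S$ whose mean is Lebesgue measure. Local times of such intersections, and the convergence to them, were studied by Bai, Owada and Wang \cite{BOW}.

\subsection{Null recurrent Markov chains}

Consider an irreducible, aperiodic, null recurrent Markov chain on $\mathbb Z$, with invariant measure $(\pi_i)$, $\pi_0=1$. Let $\mu=\sum_i\pi_iP_i$ be the corresponding shift invariant measure on $E=\mathbb Z^{\mathbb Z}$, and let $\varphi$ be the first return time to $0$. We make the same assumption as \cite{CS1}, but for every $\beta$.

\begin{assumption}\label{as:chain}
For some $\beta\in(0,1)$ and some slowly varying $L$,
\[
\bar F(n):=P_0(\varphi>n)=n^{-\beta}L(n),\qquad \sup_n\, nP_0(\varphi=n)/\bar F(n)<\infty.
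\]
\end{assumption}

Write $I=\{t:y_t=0\}$ for the zero set of $y\in E$. Let $w_n=\mu(I\cap[0,n]\ne\emptyset)$ and $u(t)=P_0(t\in I)$. Karamata's theorem and the strong renewal theorem \cite[Theorem B]{D} give
\begin{equation}\label{e:srt}
w_n\sim\frac{n^{1-\beta}L(n)}{1-\beta},\qquad w_nu(n)\to c_\beta:=\frac{\sin\pi\beta}{\pi(1-\beta)}.
\end{equation}
Define
\[
U_n^{(r)}=\sum_{t=0}^nu(t)^r,\qquad U_n=U_n^{(k)},\qquad \vartheta_n=\frac n{w_n^mU_n}.
\]
For $r\le m$ we have $U_n^{(r)}\asymp n/w_n^r$. The sequence $U_n$ is slowly varying, and it converges if $\beta$ is not critical. In all cases $nu(n)^k=o(U_n)$, so $\vartheta_n=o(w_n)$.

Let $\mu^{(r)}$ be the image of $\mu^{\otimes r}$ under the map that intersects the $r$ zero sets. We call the intersection $J$, and define the capacity of a finite set $A\subset\mathbb Z$ by
\[
\Cp_r(A)=\mu^{(r)}(J\cap A\neq\emptyset)\le\#A.
\]
We will often use the bound
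\begin{equation}\label{e:count}
\int\#(J\cap[0,n])^2\,d\mu^{(r)}\le2(n+1)U_n^{(r)}.
\end{equation}
Finally, let $I_{1,n},I_{2,n},\ldots$ be i.i.d.\ copies of $I\cap[0,n]$ under the probability measure $w_n^{-1}\mu(\,\cdot\,;\,I\cap[0,n]\ne\emptyset)$, and let $J_S=\bigcap_{j\in S}I_{j,n}$.

\begin{theorem}\label{t:cap}
Under Assumption \ref{as:chain} the following hold.
\begin{enumerate}
\item[(i)] If $D$ is a finite union of intervals, then $\Cp_k(nD)\sim n|D|/U_n$. In particular, for disjoint $B_1,B_2$, the event that $J$ meets both $nB_1$ and $nB_2$ has $\mu^{(k)}$-measure $o(n/U_n)$.
\item[(ii)] For $1\le r\le m$,
\[
\int\Cp_{k-r}(J\cap[0,n])^2\,d\mu^{(r)}\lesssim\frac{n^2}{w_n^rU_n^2}.
\]
\item[(iii)] $\displaystyle\lim_{\delta\to0}\limsup_{n\to\infty}\frac{U_n}n\,\mu^{(k)}\bigl(0<\Cp_1(J\cap nB)<\delta U_n\bigr)=0$.
\item[(iv)] The sets $I_{j,n}$ and $R_j$ can be coupled so that, for $\#S=m$,
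\[
\one\{J_S\cap nB\ne\emptyset\}\xrightarrow{P}\one\{\cL_S(B)>0\}=\one\{R_S\cap B\neq\emptyset\}.
\]
Moreover, for finitely many pairs $(S_i,B_i)$ with $\#S_i=m$, such that the intervals paired with the same set are disjoint,
\[
\vartheta_n^{-1}\Cp_1\Bigl(\bigcup_i(J_{S_i}\cap nB_i)\Bigr)\xrightarrow{P}\sum_i\cL_{S_i}(B_i).
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{a:ren}. For $\beta<1/2$, the limit of the capacity of a single set was obtained in \cite{CS2}.

\subsection{Random sup-measures}

A sup-measure on $[0,1]$ is a map from the open sets to $[-\infty,\infty]$ that turns unions into suprema. We use the sup-vague topology. For weak convergence of random sup-measures it suffices to prove joint convergence of their values on finite families of disjoint intervals; see \cite{OTV} and \cite[Section 2.4]{CS1}.

Let $\Gamma_1<\Gamma_2<\cdots$ be unit rate Poisson arrivals, independent of $(R_j)$, and let $\Gamma_S=\prod_{j\in S}\Gamma_j$. Define
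\[
\cM_0(B)=\sup\{-\log\Gamma_S:\ \#S=m,\ R_S\cap B\ne\emptyset\}.
\]
For $0<\kappa<1$ put
\[
\Xi_\kappa=\sum_{\#S=m}\Gamma_S^{-1/\kappa}\cL_S.
\]
This measure is a.s.\ finite, because $\sum_j\Gamma_j^{-1/\kappa}<\infty$. Let $\Xi_1$ be Lebesgue measure. For $0<\kappa\le1$, given $\Xi_\kappa$, take a Poisson process of points $(x,t)$ with intensity $\kappa^{-1}e^{-x/\kappa}dx\,\Xi_\kappa(dt)$. Let $\cM_\kappa(B)$ be the largest $x$ among the points with $t\in B$. For disjoint $B_i$,
\begin{equation}\label{e:law}
\PP\bigl(\cM_\kappa(B_i)\le x_i\text{ for all }i\bigr)=\EE\exp\Bigl\{-\sum_ie^{-x_i/\kappa}\Xi_\kappa(B_i)\Bigr\}.
\end{equation}
In particular, $\cM_1$ is the independently scattered Gumbel sup-measure. For every $\kappa$ the variable $\cM_\kappa(B)$ is a.s.\ finite, since a.s.\ some $S$ has $\cL_S(B)>0$.

\section{The stationary infinitely divisible processes}\label{s:proc}

Let $M$ be an infinitely divisible random measure on $E$ with control measure $\mu$ and constant local characteristic triple $(\sigma^2,\nu,b)$; see \cite[Chapter 3]{S}. We study the stationary process
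\[
X_t=\int_E\one\{y_t=0\}\,M(dy),\qquad t\in\mathbb Z.
\]

\begin{assumption}\label{as:nu}
We have $\bar\nu(x):=\nu(x,\infty)\sim\bar H(x)$, where $H$ is a subexponential distribution of the form \eqref{e:H} and $q$ is regularly varying with index $\alpha\in[0,1]$. If $\alpha=0$ and $\beta$ is critical, we also assume that $h$ is regularly varying.
\end{assumption}

In the last case the index of $h$ is necessarily $1$. By \cite{EGV}, $\PP(X_0>x)\sim\bar H(x)$. The parameter that governs the limit is
\begin{equation}\label{e:kappa}
\kappa=\lim_{n\to\infty}\frac{h\circ V(\vartheta_n)}{h\circ V(w_n)}\in[0,1].
\end{equation}
Since $\log\vartheta_n\sim\gamma\log w_n$, it follows from \eqref{e:rv} that $\kappa=\gamma^{1/\alpha-1}$, unless $\alpha=0$ and $\beta$ is critical. In that remaining case we let $n\to\infty$ along any sequence on which the limit \eqref{e:kappa} exists.

The tails below are subexponential by Pitman's criterion \cite{P}. In the examples we assume that $L$ has a finite positive limit. At a critical $\beta$ we then have $\rho_n:=\log(w_n/\vartheta_n)=\log\log n+O(1)$.

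\begin{example}\label{x:1}
If $q(x)=(\log x)^c$ with $c>1$, then $\kappa=0$ at noncritical $\beta$ and $\kappa=1$ at critical $\beta$. If $q(x)=c\log x\log\log x$ with $c>0$, then $\kappa=e^{-1/c}$ at every critical $\beta$.
\end{example}

\begin{example}\label{x:2}
If $q(x)=x^\alpha$ with $0<\alpha<1$, then $\kappa=\gamma^{1/\alpha-1}$. If $q(x)=x/(\log x)^c$ with $c>0$, then $\kappa=1$ for every $\beta$.
\end{example}

We need two properties of the tails, proved in Appendix \ref{a:tail}. The second is a version of Kesten's bound for truncated summands. From now on $\xi_1,\xi_2,\ldots$ are i.i.d.\ with law $H$.

\begin{proposition}\label{p:tail}
Let Assumptions \ref{as:chain} and \ref{as:nu} hold.
\begin{enumerate}
\item[(i)] If $\kappa<1$, there is $\delta>0$ such that for large $n$ and all $\log\vartheta_n<s<\log w_n$,
\[
\frac{V(w_n)-\phi(s)}{\log w_n-s}\ge(1+\delta)\,\frac{\phi(s)-V(\vartheta_n)}{s-\log\vartheta_n}.
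\]
\item[(ii)] Fix $j\ge1$. Let $N$ be a Poisson variable, and let $W_0\ge0$ have all exponential moments, with $N$, $W_0$ and $(\xi_i)$ independent. For $\tau>0$ put $\Sigma_i=\sum_{l\le i}\xi_l\wedge\tau$ and $\Sigma=W_0+\Sigma_N$. Let $\Sigma'$ be obtained from $\Sigma$ by deleting the $j$ largest terms of $\Sigma_N$, or all of them if $N<j$. Then, as $\tau\to\infty$ and $A'\to\infty$,
\[
\sup_{y\le(j-1/2)\tau}\frac{\PP(\Sigma>y,\ \Sigma'>A')}{\PP(\Sigma_j>y)}\to0.
\]
\end{enumerate}
\end{proposition}

\section{The extremal limit theorem}\label{s:main}

Let $a_n=h\circ V(w_n)$. If $\kappa<1$, let
\[
d_n=mV(w_n)+V(\vartheta_n).
\]
If $\kappa=1$, define $d_n$ for large $n$ by
\begin{equation}\label{e:dn}
\frac n{k!\,U_n}\,\PP\Bigl(\sum_{i=1}^k\xi_i\wedge V(w_n)>d_n\Bigr)=1.
\end{equation}
If $\alpha<1$, the centering is
\begin{equation}\label{e:bn}
b_n=d_n+V(U_n).
\end{equation}
If $\alpha=1$, let $b_n$ be the $e^{-1}$-quantile of $\max_{0\le t\le n}X_t$.

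\begin{theorem}\label{t:main}
Let Assumptions \ref{as:chain} and \ref{as:nu} hold, with any $\beta\in(0,1)$ and any $\alpha\in[0,1]$, and let $\kappa$ be given by \eqref{e:kappa}. Then
\[
\frac{M_n(\cdot)-b_n}{a_n}\Rightarrow\cM_\kappa(\cdot)
\]
in the space of sup-measures on $[0,1]$.
\end{theorem}

\begin{remark}
Assumption 3.1 of \cite{CS1} implies Assumption \ref{as:nu} with $\alpha=0$ when $\beta<1/2$. In that case $m=1$, $\kappa=0$ and $\vartheta_n\asymp1/\bar F(n)$, so $b_n=V(w_n)+V(1/\bar F(n))+o(a_n)$. Thus Theorem \ref{t:main} contains Theorem 4.1 of \cite{CS1}, and shows that conditions (3.6) and (B1)--(B4) on the shape of the tail can be replaced by slow variation of $q$. For $m=1$ and $0<\kappa<1$, the limit is that of \cite{CS2}, up to a shift.
\end{remark}

\begin{remark}\label{r:cent}
The term $V(U_n)$ is negligible at noncritical $\beta$. At critical $\beta$ it need not be: if $q(x)=x^\alpha$, $0<\alpha<1$, it is of larger order than $a_n$ as soon as $\log U_n/(\log n)^{1-\alpha}\to\infty$. For the same tail, a critical $\beta$ and $L$ as in the examples, we show in Appendix \ref{a:tail} that
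\[
b_n=kV(w_n)-a_n\bigl(\rho_n-m\log\rho_n+\log(m!\,k!)+o(1)\bigr).
\]
\end{remark}

\begin{remark}
For $\alpha=1$ our centering is implicit in general. Formula \eqref{e:bn} remains valid if $h\circ V(U_n\log n)=o(a_n)$, because the proof of Proposition \ref{p:red} below then applies unchanged. We make no claim about tails for which $h$ is not monotone or $q$ is not regularly varying, or about the $J_1$ topology for the running maxima.
\end{remark}

The rest of this section proves the theorem. Write $\ell=\log w_n$, $\ell_1=\log\vartheta_n$ and $\ell_2=\log U_n$. Then $a_n=\phi'(\ell)$ and
\begin{equation}\label{e:ell}
m\ell+\ell_1+\ell_2=\log n,\qquad \ell_1\sim\gamma\ell,\qquad \ell-\ell_1\to\infty,\qquad \ell_2=o(\ell).
\end{equation}

Fix $x_0\ge1$ with $\bar\nu(x_0)<1$. Let $\psi(s)=\inf\{x:\bar\nu(x)\le e^{-s}\}$ if $e^{-s}<\bar\nu(x_0)$, and $\psi(s)=0$ otherwise. Splitting $\nu$ at $x_0$, as in \cite{CS1}, we may assume that
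\begin{equation}\label{e:series}
X_t=X_t^{(2)}+\sum_j\psi(s_j)\one\{t\in I_j\}.
\end{equation}
Here $\cP=\{(s_j,I_j)\}$ is a Poisson process with intensity $e^{-s}ds\,\mu^{(1)}(dI)$, $s\in\mathbb R$. The process $X^{(2)}$ is stationary and independent of $\cP$. Its L\'evy measure is bounded on the right, so $\EE e^{\lambda X_0^{(2)}}<\infty$ for all $\lambda>0$.

We call $s_j$ the \emph{level} of a point, and say that the point \emph{covers} the times in $I_j$. Points with $\psi(s_j)=0$ do not affect $X$, but it is convenient to keep them. The points covering some time in $[0,n]$ can be listed as $(\ell-\log\Gamma_j,I_{j,n})$, $j\ge1$. Since $\psi(s)=\phi(s+o(1))$, there is $c_0>0$ such that
\[
\psi(s)\le\phi(s+c_0)\ \text{ for all }s,\qquad\text{and}\qquad\sup_{s\le\ell+O(1)}|\psi(s)-\phi(s)|=o(a_n).
\]
When bounding error probabilities we restrict to the event $\Omega_0$ that all these levels are at most $\ell+K_0$. Constants may depend on $K_0$. This loses nothing, since $\PP(\Omega_0)=\exp(-e^{-K_0})\to1$ as $K_0\to\infty$.

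A \emph{$p$-tuple} is a set $S$ of $p$ points of $\cP$. We list its levels in decreasing order and write $J_S$ for the set of times in $[0,n]$ covered by all its points. Let
\[
T_n(B)=\max\Bigl\{\sum_{j\in S}\phi(s_j):\ S\text{ a $k$-tuple},\ J_S\cap nB\ne\emptyset\Bigr\}.
\]
The theorem follows at once from the next three propositions, in which $(B_i)$ is any finite family of disjoint intervals.

\begin{proposition}\label{p:T}
$\bigl((T_n(B_i)-d_n)/a_n\bigr)_i\Rightarrow(\cM_\kappa(B_i))_i$.
\end{proposition}

\begin{proposition}\label{p:red}
If $\alpha<1$, then $M_n(B)-T_n(B)-V(U_n)=o_P(a_n)$.
\end{proposition}

\begin{proposition}\label{p:one}
If $\alpha=1$, there is a sequence $(y_n)$ with the following property. Every subsequence has a further subsequence and a constant $\lambda\in(0,\infty)$, not depending on $(B_i)$, along which
\[
\bigl((M_n(B_i)-y_n)/a_n\bigr)_i\Rightarrow(\cM_1(B_i)+\log\lambda)_i.
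\]
\end{proposition}

In the last case the quantile satisfies $b_n=y_n+a_n(\log\lambda+o(1))$ along the subsequence, which gives the theorem for $\alpha=1$.

\subsection{Two lemmas}

For $s\in\mathbb R^j$ put $|s|=\sum_is_i$ and
\[
v(s)=\sum_i\phi(s_i\wedge\ell),\qquad Q_j(y;f)=\int_{[f,\infty)^j}\one\{v(s)>y\}\,e^{-|s|}\,ds.
\]
On $\Omega_0$, the level vector of a $p$-tuple with $J_S\ne\emptyset$ satisfies $\sum_i\phi(s_i)=v(s)+O(a_n)$. By the Mecke formula \cite[Chapter 4]{LP}, the expected number of $p$-tuples with level vector in $\cD$ and $J_S\cap nB\ne\emptyset$ is $\Cp_p(nB)\int_\cD e^{-|s|}ds$.

Equation \eqref{e:dn} says that $Q_k(d_n;0)=k!\,U_n/n$. Integrating over the set where $s_1,\ldots,s_m>\ell$ and $s_k>\ell_1-\log k!$, we see that for every $\kappa$,
\begin{equation}\label{e:dlow}
d_n\ge m\phi(\ell)+\phi(\ell_1)-O(a_n).
\end{equation}
Translating all coordinates gives
\begin{equation}\label{e:transl}
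Q_j(y;f)\le e^{jz}Q_j(y;f+z),\qquad z\ge0.
\end{equation}

\begin{lemma}\label{l:raise}
Let $1\le i\le j$, $z\ge0$ and $s_->0$. Suppose that every $s\in[f,\infty)^j$ with $v(s)>y-z\phi'(s_-)$ has its $i$th largest coordinate at least $s_-$. Then
\[
Q_j(y-z\phi'(s_-);f)\le je^zQ_j(y;f)+\binom ji e^{-i(\ell-z)-(j-i)f}.
\]
\end{lemma}

\begin{proof}
The last term bounds the contribution of the vectors whose $i$th largest coordinate exceeds $\ell-z$. For the other vectors, add $z$ to that coordinate. This map is at most $j$-to-one, raises $v$ by at least $z\phi'(s_-)$, and multiplies the density by $e^{-z}$.
\end{proof}

\begin{lemma}\label{l:mark}
Let $\cD_n\subset\mathbb R^k$ satisfy $(n/U_n)\int_{\cD_n}e^{-|s|}ds=O(1)$. Let $p_{n,K}$ be the probability that some $k$-tuple $S$ with level vector in $\cD_n$ has $J_S\cap nB\neq\emptyset$, while no further point of level at least $\ell_2-K$ covers a time in $J_S\cap nB$. Then $\lim_{K\to\infty}\limsup_np_{n,K}=0$.
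\end{lemma}

\begin{proof}
By the Mecke formula,
\[
p_{n,K}\lesssim\frac{U_n}n\int\one\{J\cap nB\ne\emptyset\}\exp\bigl\{-e^K\Cp_1(J\cap nB)/U_n\bigr\}\,d\mu^{(k)}.
\]
Now use parts (i) and (iii) of Theorem \ref{t:cap}.
\end{proof}

\subsection{Proof of Proposition \ref{p:T} when $\kappa<1$}

We first show that only boundedly many points compete for the first $m$ places in a tuple. For $s_1>\cdots>s_k$ let
\[
z_i=(\ell-s_i)^+\quad(i\le m),\qquad D=\sum_{i\le m}\bigl(\phi(\ell)-\phi(\ell-z_i)\bigr).
\]
Take $\delta$ from Proposition \ref{p:tail}(i), and $\vep>0$ with $(1-\vep)(1+\delta)\ge1+\delta/2$.

Suppose that $v(s)>d_n-\vep D$. Then $\phi(s_k\wedge\ell)-\phi(\ell_1)>(1-\vep)D$, so $s_k>\ell_1$. If $s_k<\ell$, then $D$ is at least $|z|$ times the chord slope of $\phi$ over $[s_k,\ell]$. Proposition \ref{p:tail}(i) therefore gives
\[
s_k-\ell_1\ge(1+\delta/2)|z|.
\]
This is also true if $s_k\ge\ell$, as then $z=0$. The image of $e^{-s}ds$ under $s\mapsto(\ell-s)^+$ is $w_n^{-1}(\delta_0(dz)+e^zdz)$. Hence, by \eqref{e:ell},
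\begin{equation}\label{e:tight}
\frac n{U_n}\int_{s_1>\cdots>s_k}\one\{v(s)>d_n-\vep D,\ |z|\ge K\}\,e^{-|s|}ds\le\int_{|z|\ge K}e^{-\delta|z|/2}\prod_{i\le m}\bigl(\delta_0(dz_i)+dz_i\bigr).
\end{equation}
The right side is finite and vanishes as $K\to\infty$. The case $K=0$ gives
\begin{equation}\label{e:anchor}
(n/U_n)\,Q_k(d_n;0)=O(1),
\end{equation}
which holds by definition when $\kappa=1$.

Let $T_n^N(B)$ be the maximum in $T_n(B)$ restricted to tuples made of $m$ of the first $N$ points and one later point. If $z_m\ge K$, then $D\ge(K-o(1))a_n$. Also, a fixed set of $k$ indices has $\PP(J_S\ne\emptyset)\sim\vartheta_n/w_n\to0$. So \eqref{e:tight} and Theorem \ref{t:cap}(i) show that, for each $x$,
\begin{equation}\label{e:trunc}
\lim_{N\to\infty}\limsup_{n\to\infty}\PP\bigl(T_n(B)>d_n+xa_n,\ T_n(B)\ne T_n^N(B)\bigr)=0.
\end{equation}

Fix $N$ and use the coupling of Theorem \ref{t:cap}(iv). For $S\subset\{1,\ldots,N\}$ with $\#S=m$, let $\zeta_{S,i}$ be the highest level of a later point that covers a time in $J_S\cap nB_i$. Given the first $N$ points, the probability that $\zeta_{S,i}\le\ell_1+x_{S,i}$ for all $S,i$ is
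\[
\exp\biggl\{-\int_{-\infty}^{\ell-\ell_1-\log\Gamma_N}e^{-x}\,\vartheta_n^{-1}\Cp_1\Bigl(\bigcup_{x_{S,i}<x}(J_S\cap nB_i)\Bigr)dx\biggr\}\xrightarrow{P}\exp\Bigl\{-\sum_{S,i}e^{-x_{S,i}}\cL_S(B_i)\Bigr\}.
\]
Thus $\zeta_{S,i}-\ell_1\Rightarrow\log\cL_S(B_i)+G_{S,i}$, jointly with the first $N$ points, where the $G_{S,i}$ are independent standard Gumbel variables. On $\{\cL_S(B_i)=0\}$ the set $J_S\cap nB_i$ is empty with high probability. By \eqref{e:loc} and \eqref{e:kappa}, jointly in $i$,
\[
\frac{T_n^N(B_i)-d_n}{a_n}\Rightarrow\max_{S\subset\{1,\ldots,N\}:\ \cL_S(B_i)>0}\bigl\{-\log\Gamma_S+\kappa(\log\cL_S(B_i)+G_{S,i})\bigr\}.
\]
As $N\to\infty$, the right side converges in law to $(\cM_\kappa(B_i))_i$. This follows from \eqref{e:law} if $\kappa>0$, and from the definition of $\cM_0$ if $\kappa=0$. Together with \eqref{e:trunc}, this proves the claim. \qed

\subsection{Poisson approximation when $\kappa=1$}

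We treat two settings at once:
\begin{equation}\label{e:settings}
(p,f,c_n)=(k,0,n/U_n),\qquad\text{or}\qquad\alpha=1\ \text{ and }\ (p,f,c_n)=(k+1,\ell_2-K,n),
\end{equation}
where $K$ is fixed. In both settings let $(y_n)$ satisfy
\begin{equation}\label{e:yn}
y_n\ge m\phi(\ell)+\phi(\ell_1)-O(a_n),\qquad c_nQ_p(y_n;f)=O(1).
\end{equation}
For $0\le r\le m$ put
\[
\epsilon_r(x)=c_nw_n^{-r}\,Q_{p-r}\bigl(y_n-r\phi(\ell)+xa_n;f\bigr).
\]

\begin{lemma}\label{l:spread}
Let $\kappa=1$ and $x\in\mathbb R$.
\begin{enumerate}
\item[(i)] We have $\epsilon_0(x)=O(1)$, and $\epsilon_r(x)\to0$ for $1\le r\le m$.
\item[(ii)] Let $0\le\omega_n(s)\lesssim c_n$ be a function that does not depend on $s_1$, and put
\[
\Lambda_n(x)=\int_{s_1>\cdots>s_p\ge f}\one\{v(s)>y_n+xa_n\}\,\omega_n(s)e^{-|s|}ds.
\]
Then $\Lambda_n(x)=e^{-x}\Lambda_n(0)+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:yn}, in the integral defining $\epsilon_r(x)$ the $(k-r)$th largest coordinate is at least $s_-$. Here $s_-=\ell_1-O(1)$ if $p=k$, and $s_-=\ell_1/3$ if $p=k+1$. In both cases $\phi'\sim a_n$ uniformly on $[s_--O(1),\ell+O(1)]$.

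(i) Apply Lemma \ref{l:raise} with $j=p-r$ and $i=k-r$. Its last term, multiplied by $c_nw_n^{-r}$, is $O(\vartheta_n/w_n)$. Hence, locally uniformly in $x$ and $z\ge0$,
\[
\epsilon_r(x-z)\le2pe^z\epsilon_r(x)+o(1).
\]
For $r=0$ this gives $\epsilon_0(x)=O(1)$. For $r\ge1$, restrict $r$ coordinates in $\epsilon_0(x)$ to $[\ell-A,\ell]$ and use $\phi(\ell-z)\ge\phi(\ell)-za_n$. We get
\[
\epsilon_0(x)\ge\int_{[0,A]^r}e^{|z|}\epsilon_r(x+|z|)\,dz\ge\frac{A^r}{2p}\,\epsilon_r(x)-o(1).
\]
Since $A$ is arbitrary, $\epsilon_r(x)\to0$.

(ii) For fixed $A$, the region $s_1>\ell-A$ contributes $O(e^A\epsilon_1(x))=o(1)$ to $\Lambda_n(x)$. We claim that the region $s_1-s_2\le A$ also contributes $o(1)$. Fix $N$; we may assume that $s_1\le\ell-NA$. The $N$ maps $(s_1,s_2)\mapsto(s_1+iA,s_2-iA)$, $1\le i\le N$, send the region to disjoint subsets of $[f,\infty)^p$. They preserve the measure and, by convexity, do not decrease $v$. So the contribution is $O(\epsilon_0(x)/N)$, which proves the claim.

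Outside these two regions, adding $z\in(-A,A)$ to $s_1$ preserves the order of the coordinates and the value of $\omega_n$. It changes $v$ by $(z+o(1))a_n$ and multiplies the density by $e^{-z}$. Taking $z=x+\vep$ and $z=-x+\vep$, we obtain
\[
\Lambda_n(x)\ge e^{-x-\vep}\Lambda_n(0)-o(1),\qquad\Lambda_n(0)\ge e^{x-\vep}\Lambda_n(x)-o(1).
\]
Now let $\vep\to0$.
\end{proof}

Fix disjoint intervals $B_i$ and real numbers $x_i$. Call a $p$-tuple $S$ a \emph{witness} if its levels are at least $f$ and, for some $i$, both $J_S\cap nB_i\ne\emptyset$ and $v(s)>y_n+x_ia_n$. Its \emph{core} is the set of its $k$ highest points. Let $N$ be the number of distinct cores of witnesses. Write $\Lambda_n(B,x)$ for $\EE N$ in the case of a single pair $(B,x)$, and put $\lambda_n=\Lambda_n([0,1],0)$. Finally, let $T_n^*(B)$ be the largest value of $\sum_{j\in S}\phi(s_j)$ over $p$-tuples with levels at least $f$ and $J_S\cap nB\neq\emptyset$.

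\begin{lemma}\label{l:pois}
If $\kappa=1$, then
\[
\PP\bigl(T_n^*(B_i)\le y_n+x_ia_n\text{ for all }i\bigr)=\exp\Bigl\{-\lambda_n\sum_i|B_i|e^{-x_i}\Bigr\}+o(1).
\]
\end{lemma}

\begin{proof}
For any $x'$, the expected number of $p$-tuples with $J_S\ne\emptyset$, all levels at least $f$, some level above $\ell$, and $v(s)>y_n+x'a_n$ is $O(\epsilon_1(x'))=o(1)$. So the probability in the lemma is $\PP(N=0)+o(1)$. Put $x=\min_ix_i$.

\emph{The mean.} The quantity $\Lambda_n(B,x)$ has the form in Lemma \ref{l:spread}(ii). If $p=k$, then $\omega_n=\Cp_k(nB)$. If $p=k+1$, we count each core with the highest point that completes it to a witness, and get
\begin{equation}\label{e:omega}
\omega_n(s)=\int C_J\exp\bigl\{-(e^{-s_{k+1}}-e^{-s_k})C_J\bigr\}\,d\mu^{(k)},\qquad C_J=\Cp_1(J\cap nB).
\end{equation}
This is at most $n+1$, and it does not involve $s_1$ because $k\ge2$. Hence $\Lambda_n(B,x)=e^{-x}\Lambda_n(B,0)+o(1)$.

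The expected number of witnesses whose core covers times in two different sets $nB_i$ is $o(1)$. For $p=k$ this follows from Theorem \ref{t:cap}(i). For $p=k+1$, the same fact, \eqref{e:count} and the Cauchy--Schwarz inequality bound this number by
\[
O\bigl(n^{-1}\epsilon_0(x)\bigr)\,\bigl(nU_n\cdot o(n/U_n)\bigr)^{1/2}=o(1).
\]
Therefore $\EE N=\sum_i\Lambda_n(B_i,x_i)+o(1)$, and $\Lambda_n(\cdot,0)$ is asymptotically additive. By stationarity, $\Lambda_n(B,0)$ is a nondecreasing function of $\#(nB)$, and a single time contributes $O(1/c_n)$. It follows that $\Lambda_n(B,0)=|B|\lambda_n+o(1)$. Thus
\[
\EE N=\lambda_n\sum_i|B_i|e^{-x_i}+o(1)=O(1).
\]

\emph{Overlaps.} Let $\Delta$ be the expected number of ordered pairs of witnesses that have a common point and distinct cores. Pairs with exactly $r\le m$ common points contribute at most a constant times
\[
Q_p(y_n+xa_n;f)\,Q_{p-r}(y_n-r\phi(\ell)+xa_n;f)\int\Cp_{p-r}(J\cap[0,n])^2\,d\mu^{(r)}.
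\]
The integral is $O(c_n^2w_n^{-r})$, by Theorem \ref{t:cap}(ii) if $p=k$ and by \eqref{e:count} if $p=k+1$. So the contribution is $O(\epsilon_0(x)\epsilon_r(x))=o(1)$.

If $p=k+1$, there are also pairs with $k$ common points. Since the cores differ, one of the two unshared points belongs to a core, and so has level at least $\ell_1/3$. By \eqref{e:count}, these pairs contribute $O(n^{-1}\epsilon_0(x)\,e^{-\ell_1/3}\,nU_n)=o(1)$. Hence $\Delta\to0$.

\emph{The Poisson limit.} We use the Palm form of the Chen--Stein argument; compare \cite{DST}. Let $|F|\le1$, and suppose that $p=k+1$. For a set $S$ of $k$ possible points, let $\cA_S$ be the set of points that complete $S$ to a witness with core $S$. With $dS$ denoting the intensity measure of $k$-tuples, the Mecke formula gives
\[
\EE[NF(N)]=\int\EE\bigl[\one\{\cP\cap\cA_S\ne\emptyset\}\,F(N(\cP\cup S))\bigr]\,dS.
\]
On the indicated event we have $N(\cP\cup S)=1+N(\cP\setminus\cA_S)$, unless a witness with another core shares a point with a witness with core $S$. So this substitution costs at most $2\Delta$. After it the expectation factorizes, because $\cP\cap\cA_S$ and $\cP\setminus\cA_S$ are independent.

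Next, $N(\cP\setminus\cA_S)=N(\cP)$ unless some witness in $\cP$ uses a point of $\cA_S$. That point forms a second witness with $S$, so this substitution also costs at most $2\Delta$. We conclude that
\[
\bigl|\EE[NF(N)]-\EE N\cdot\EE F(N+1)\bigr|\le4\Delta.
\]
For $p=k$ the same bound follows by taking $\cA_S=\emptyset$ and using the indicator that $S$ is a witness. With $F=\one_{\{j\}}$ we get $j\PP(N=j)-\EE N\cdot\PP(N=j-1)\to0$ for every $j\ge1$. Since $\EE N$ is bounded, $\PP(N=0)-e^{-\EE N}\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:T} when $\kappa=1$]
Use the first setting in \eqref{e:settings} with $y_n=d_n$. Condition \eqref{e:yn} holds by \eqref{e:dlow} and \eqref{e:dn}. By \eqref{e:dn} and Theorem \ref{t:cap}(i), $\lambda_n\to1$. On $\Omega_0$, a $k$-tuple whose sum exceeds $d_n-O(a_n)$ has positive levels, so $T_n^*$ may be replaced by $T_n$ in Lemma \ref{l:pois}.
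\end{proof}

\subsection{Proof of Proposition \ref{p:red}}

\emph{Lower bound.} The proof of Proposition \ref{p:T} shows that, with probability as close to $1$ as we wish, the tuple attaining $T_n(B)$ has its level vector in a set $\cD_n$ to which Lemma \ref{l:mark} applies. If $\kappa<1$, take $\cD_n=\{s_m\ge\ell-A,\ s_k\ge\ell_1-A\}$ with $A$ large. If $\kappa=1$, take $\cD_n=\{v(s)>d_n-Aa_n\}$.

By that lemma, for large $K$ and with probability close to $1$, some $t^*\in nB$ is covered by this tuple and by a further point of level at least $\ell_2-K$. We choose $t^*$ as a function of $\cP$, so that $X^{(2)}_{t^*}=O_P(1)$. Since $\phi'(\ell_2)=o(a_n)$ by \eqref{e:rv}, we get $X_{t^*}\ge T_n(B)+\phi(\ell_2)-o_P(a_n)$.

\emph{Upper bound.} Since $(T_n(B)-d_n)/a_n$ is tight, it suffices to show the following. For all $K,\vep>0$, outside an event of arbitrarily small limiting probability, every $t\in nB$ satisfies
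\begin{equation}\label{e:goal}
X_t\le\max\{T_n(B)+2\vep a_n,\ d_n-Ka_n\}+\phi(\ell_2).
\end{equation}
Put
\[
s^*=\begin{cases}\ell_1/5,&\alpha=0,\\(4k+6)(\ell_2+\log\ell),&\alpha>0,\end{cases}
\qquad h_*=2\phi'(s^*+c_0),\quad g=4\phi'(2s^*),\quad h_1=\phi'(\ell_1/2).
\]
Then $h_1\le a_n$. By \eqref{e:rv}, $2h_*\le g=o(h_1)$, and $h_1\asymp a_n$ if $\alpha>0$. Call a point \emph{large} if its level exceeds $s^*$. Let $Z_t$ be $X_t$ without the terms of \eqref{e:series} that come from large points. The process $Z$ is independent of the large points.

\emph{Step 1: the tail of $Z$.} For $0\le s\le s^*$ we have $\psi(s)\le(s+c_0)h_*/2$. Hence $\EE e^{Z_0/h_*}=O(1)$. We claim that, uniformly in $r\ge0$,
\begin{equation}\label{e:Z}
\PP(Z_0>\phi(\ell_2)+r)\lesssim U_n^{-1}e^{-r/g}.
\end{equation}
Let $z=\phi(\ell_2)+r$. If $z\le\phi(2s^*)$, use $\PP(Z_0>z)\le\PP(X_0>z)\lesssim e^{-q(z)}$ and $q(z)\ge\ell_2+r/g$. Otherwise $z\ge(s^*-c_0)h_*/2\ge2h_*\ell_2$. Then $z/h_*\ge\ell_2+r/g$, and Markov's inequality applies.

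\emph{Step 2: a bound on the sum of the levels.} Let $s_1>\cdots>s_j$ be the levels of the large points covering $t$. Discarding levels above $\ell+K_0$, we have
\[
\EE\exp\Bigl\{\sum_{i\le j}(s_i-\log\ell)\Bigr\}\le\exp\{(\ell+K_0)/\ell\}=O(1).
\]
By Markov's inequality and a union bound, with high probability on $\Omega_0$, every $t\in[0,n]$ satisfies
\begin{equation}\label{e:budget}
\sum_{i\le j}s_i+Z_t^+/h_*\le\log n+(j+1)\log\ell.
\end{equation}
In particular, $Z_t^+\lesssim\ell h_*$. Call $t$ \emph{regular} if $j=k$ and $s_k>\ell_1/2$.

\emph{Step 3: irregular times when $\alpha>0$.} Let $\ell'=\ell+K_0+c_0$. If $j\le k$, then
\[
X_t\le m\phi(\ell')+\phi(\ell_1/2+c_0)+O(\ell h_*).
\]
By \eqref{e:dlow}, this is below $d_n-Ka_n$ for large $n$.

Suppose that $j>k$, and put $W=(j-k)s^*+Z_t^+/h_*$. The choice of $s^*$ gives $\ell_2+(2j+1)\log\ell\le(j-k)s^*/2$. So \eqref{e:budget} and \eqref{e:ell} imply
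\[
0\le\sum_{i\le j}(s_i+c_0)-(j-k)s^*\le m\ell+\ell_1-W/2.
\]
Thus $s^*\le W\lesssim\ell$. Moreover, $(s_i+c_0)_{i\le j}$ is weakly majorized by the vector with $m$ entries $\ell'$, one entry $\max(\ell_1-W/2,\ell_1/2)$, and $j-k$ entries $s^*$. Since $\phi$ is increasing and convex, and $\phi(s^*)\le s^*h_*$,
\[
X_t\le m\phi(\ell')+\phi(\ell_1)-\tfrac12\min(W,\ell_1)\,h_1+Wh_*.
\]
As $h_*=o(h_1)$, $h_1\asymp a_n$ and $s^*\to\infty$, this is again below $d_n-Ka_n$ for large $n$.

\emph{Step 4: irregular times when $\alpha=0$.} Now \eqref{e:budget} shows that $j$ is bounded and that $\sum_is_i\le m\ell+\ell_1+o(\ell)$. Also $Z_t^+=o(\phi(\ell_1))$, by \eqref{e:rv}. If $j<m$ or $s_m\le\ell-s^*/(2m)$, then $X_t\le(m-1+o(1))\phi(\ell)<d_n-Ka_n$.

Otherwise $j\ge m$, and at an irregular time every $s_i$ with $i>m$ is at most $\ell_1-s^*/3$. This is clear if $j\le k$. If $j>k$, it follows from $s_k\le m\ell+\ell_1+o(\ell)-(m\ell-s^*/2)-s^*$. By \eqref{e:rv},
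\begin{equation}\label{e:irr}
X_t\le\sum_{i\le m}\phi(s_i)+o(a_n)+o(\phi(\ell_1)).
\end{equation}
If $\kappa>0$, then $a_n=o(\phi(\ell_1))$, so the right side is below $d_n-Ka_n$.

If $\kappa=0$, the right side can exceed $d_n-Ka_n$ only if $s_m\ge\ell-O(1)$. The $m$ points are then among the first $N$, except on an event of small probability when $N$ is large. For such a set $S$ with $J_S\cap nB\ne\emptyset$, the proof of Proposition \ref{p:T} provides a later point of level $\ell_1+O_P(1)$ that covers a time in $J_S\cap nB$. Since $\kappa=0$, the right side of \eqref{e:irr} is at most $T_n(B)+o_P(a_n)$.

\emph{Step 5: regular times.} Here $X_t=\sum_{i\le k}\phi(s_i)+Z_t+o(a_n)$, and the sum is at most $T_n(B)$. So \eqref{e:goal} can fail only if
\[
Z_t>\phi(\ell_2)+\vep a_n\qquad\text{and}\qquad v(s)+Z_t>d_n+\phi(\ell_2)-K'a_n,
\]
where $K'$ is a constant. Let $G(y)=(n/U_n)Q_k(y;\ell_1/2)$. Lemma \ref{l:raise} gives $G(y-h_1)\le keG(y)+O(1)$. Iterating from \eqref{e:anchor}, we get $G(d_n-r)\le Ce^{Cr/h_1}$ for all $r\ge0$, with a constant $C$. By \eqref{e:Z}, the expected number of regular times at which \eqref{e:goal} fails is at most a constant times
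\[
\sum_{i\ge\vep a_n/g-1}e^{-i}\,G\bigl(d_n-K'a_n-(i+1)g\bigr)\lesssim\exp\Bigl\{\frac{CK'a_n}{h_1}-\frac{\vep a_n}{2g}\Bigr\}.
\]
This tends to $0$, because $g=o(h_1)$ and $h_1\le a_n$. \qed

\subsection{Proof of Proposition \ref{p:one}}

Now $\phi$ is regularly varying with index $1$. For large $n$ define $y_n$ by $nQ_{k+1}(y_n;\ell_2)=1$. Integrating over the set where $s_1,\ldots,s_m>\ell$, $s_k>\ell_1$ and $s_{k+1}>\ell_2$, we see that $y_n\ge m\phi(\ell)+\phi(\ell_1)$. Subexponentiality gives $q(y_n)\le\log n+O(1)$. Hence
\begin{equation}\label{e:ysim}
y_n\sim(m+\gamma)\phi(\ell).
\end{equation}
By \eqref{e:transl}, condition \eqref{e:yn} holds in the second setting of \eqref{e:settings} for every $K\ge0$. We write $T^*_{n,K}$ and $\lambda_{n,K}$ for the corresponding objects, and keep the notation $f=\ell_2-K$.

Let $\cD_n(x)=\{s\in\mathbb R^k:v(s)+\phi(\ell_2)>y_n+xa_n\}$. On this set all coordinates exceed $\ell_2$. So Lemma \ref{l:spread}(i) with $K=0$ gives
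\begin{equation}\label{e:Dn}
\frac n{U_n}\int_{\cD_n(x)}e^{-|s|}ds\le nQ_{k+1}(y_n+xa_n;\ell_2)=O(1).
\end{equation}
A core counted in $\lambda_{n,K}$ either has its levels in $\cD_n(0)$, or has a witness with all levels at least $\ell_2$. Hence $\limsup_n\lambda_{n,K}$ is bounded in $K$.

On the other hand, take $B=[0,1]$ in \eqref{e:omega}. Parts (i) and (iii) of Theorem \ref{t:cap} and Markov's inequality give $\delta>0$ such that $\delta U_n\le C_J\le U_n/\delta$ on a set of $\mu^{(k)}$-measure at least $n/(2U_n)$. So $\omega_n(s)\gtrsim n$ when $s_{k+1}\ge\ell_2$, and $\liminf_n\lambda_{n,0}>0$.

Since $\lambda_{n,K}$ is nondecreasing in $K$, every subsequence has a further one along which $\lambda_{n,K}\to\lambda_K$ for all integers $K$, and $\lambda_K\uparrow\lambda\in(0,\infty)$. By Lemma \ref{l:pois}, it remains to prove that for every $\vep>0$,
\begin{equation}\label{e:approx}
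\lim_{K\to\infty}\limsup_{n\to\infty}\PP\bigl(|M_n(B)-T^*_{n,K}(B)|>3\vep a_n\bigr)=0.
\end{equation}
The bound $M_n(B)\ge T^*_{n,K}(B)-o_P(a_n)$ follows by evaluating $X$ at a time covered by the maximizing tuple. For the reverse bound it suffices, by Lemma \ref{l:pois}, to consider times with $X_t>y_n+xa_n$, for a fixed $x$.

Let $Y_t$ and $Y_t'$ be obtained from $X_t$ by deleting the terms of the $k$, respectively $k+1$, highest points covering $t$. We show below that for each $K$,
\begin{equation}\label{e:bad}
n\,\PP\bigl(\Omega_0,\ X_0>y_n+xa_n,\ Y_0>\phi(f),\ Y_0'>\vep a_n\bigr)\to0,
\end{equation}
and the same estimate holds at every $t\in[0,n]$. Granting this, consider $t\in nB$ with $X_t>y_n+xa_n$.

If $Y_t>\phi(f)+2\vep a_n$, then we may assume that $Y_t'\le\vep a_n$. The $(k+1)$st level at $t$ then exceeds $f$, and $X_t\le T^*_{n,K}(B)+2\vep a_n$.

If $Y_t\le\phi(f)+2\vep a_n$, then the $k$ highest levels at $t$ lie in $\cD_n(x')$, for some $x'$ not depending on $K$. By \eqref{e:Dn} and Lemma \ref{l:mark}, outside an event whose limiting probability vanishes as $K\to\infty$, every such $k$-tuple can be completed within $nB$ by a point of level at least $f$. Then $X_t\le T^*_{n,K}(B)+3\vep a_n$. This proves \eqref{e:approx}.

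To prove \eqref{e:bad}, let $\ell^-=(1-\frac1{4k})\ell$ and $\tau=\phi(\ell^-+c_0)$. Condition on the levels $s_1,\ldots,s_r$ above $\ell^-$ of the points covering $0$. We may assume that $r\le k$, because $ne^{-(k+1)\ell^-}\to0$. Put $j=k+1-r$.

The remaining part of $X_0$ is dominated, term by term, by the variable $\Sigma$ of Proposition \ref{p:tail}(ii), with $W_0=(X_0^{(2)})^+$ and $N$ of mean $e^{c_0}$. In particular, $Y_0'\le\Sigma'$. For a suitable $y'=y_n+x'a_n$, the event in \eqref{e:bad} implies that $\Sigma'>\vep a_n$ and $\Sigma>y$, where
\[
y=\begin{cases}y'-v(s_1,\ldots,s_r),&r<k,\\ \max\{y'-v(s_1,\ldots,s_k),\ \phi(f)\},&r=k.\end{cases}
\]
Since $k/(1-\frac1{4k})<k+\frac12$, \eqref{e:ysim} gives $y\le(j-\frac12)\tau$ for large $n$. So the conditional probability is $o(\PP(\Sigma_j>y))$, uniformly in $s_1,\ldots,s_r$.

Integrate $\PP(\Sigma_j>y)$ over $s_1,\ldots,s_r$, and write $\xi_i=\phi(s_{r+i})$. The result is the $e^{-|s|}ds$-measure of a set of vectors $s\in[0,\infty)^{k+1}$ with $v(s)>y'$. We claim that it is $O(Q_{k+1}(y';f))$, which is $O(1/n)$ by Lemma \ref{l:spread}(i).

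If $\beta$ is not critical, then $f$ is bounded and the claim follows from \eqref{e:transl}. If $\beta$ is critical, then all coordinates of these vectors exceed $f$. For $r=k$ this holds by the definition of $y$. For $r<k$, any $k$ of the $k+1$ terms add up to at most $m\phi(\ell)+\tau$, whereas $y'\sim k\phi(\ell)$. So every term is at least a constant multiple of $\phi(\ell)$. This proves \eqref{e:bad}, and completes the proof of Theorem \ref{t:main}. \qed

\appendix

\section{Intersections of renewal sets}\label{a:ren}

We prove Theorem \ref{t:cap}. Under $\mu^{(r)}$ the event $\{t\in J\}$ has measure $1$. Given this event, the parts of $J$ after and before $t$ are independent renewal sets, possibly terminating, with renewal sequence $u^r$. Let $\bar F_r$ be the tail of their steps. The identity $\sum_{i\le t}u(i)^r\bar F_r(t-i)=1$ gives
\begin{equation}\label{e:Fr}
\bar F_r(t)\le1/U_t^{(r)},\qquad\bar F_k(t)\sim1/U_t.
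\end{equation}
The second relation uses Karamata's Tauberian theorem and the monotonicity of $\bar F_k$.

For $t\in A$, let $e_A^-(t)$ be the conditional probability, given $t\in J$, that $J$ contains no earlier point of $A$. Define $e^+_A(t)$ in the same way with later points. Decomposing at the first or the last visit,
\begin{equation}\label{e:dec}
\Cp_r(A)=\sum_{t\in A}e_A^-(t)=\sum_{t\in A}e_A^+(t).
\end{equation}

We use the following observation twice. Let $r\le m$, let $J$ be distributed according to $\mu^{(r)}$, and put $A=J\cap[t_1,t_2]$ and $A'=J\cap[t_1',t_2']$. Compute $e^\pm$ for $\Cp_{k-r}$. Let $t\in[t_1,t_2]$ and $t'\in[t_1',t_2']$, with $t\le t'$. The event $\{t,t'\in J\}$ has measure $u(t'-t)^r$, and given this event,
\begin{equation}\label{e:ind}
e_A^-(t)\text{ and }e_{A'}^+(t')\text{ are independent, with means }\bar F_k(t-t_1)\text{ and }\bar F_k(t_2'-t').
\end{equation}

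\begin{proof}[Proof of (i)]
By \eqref{e:dec} and \eqref{e:Fr}, $\Cp_k(nB)=\sum_{t<\#(nB)}\bar F_k(t)\sim n|B|/U_n$. For a union, the upper bound follows by subadditivity, and the lower bound from $e^+_{nD}(t)\ge\bar F_k(n)$. The last statement follows by inclusion--exclusion.
\end{proof}

\begin{proof}[Proof of (ii)]
Write $\Cp=\Cp_{k-r}$. For a finite nonempty $A$, let $t_0$ be its first point such that $\Cp(A\cap(-\infty,t_0])\ge\Cp(A)/2$. By subadditivity, also $\Cp(A\cap[t_0,\infty))\ge\Cp(A)/2$. So \eqref{e:dec} gives
\[
\Cp(A)^2\le4\sum_{t,t'\in A,\ t\le t'}e_A^-(t)e_A^+(t').
\]
By \eqref{e:ind}, the integral in (ii) is at most
\[
4\sum_{0\le t\le t'\le n}\bar F_k(t)\,u(t'-t)^r\,\bar F_k(n-t').
\]
One of the three arguments is at least $n/3$. Hence the sum is $O\bigl(nU_n^{(r)}/U_n^2+n^2u(n)^r/U_n^2\bigr)$, as required.
\end{proof}

\begin{proof}[Proof of (iii)]
We first show that for $r\in\{m,k\}$,
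\begin{equation}\label{e:small}
\lim_{\delta\to0}\limsup_{n\to\infty}\frac{U_n^{(r)}}n\,\mu^{(r)}\bigl(0<\#(J\cap nB)\le\delta U_n^{(r)}\bigr)=0.
\end{equation}
Let $N_t$ be the number of renewals in $[0,t]$ for a start at $0$, and let $\chi$ be a step truncated at $t+1$. Wald's identity gives $U_t^{(r)}\EE\chi\le2(t+1)$. If $N_t\le x$, then the first $\lfloor x\rfloor$ truncated steps add up to at least $t+1$. So $\PP(N_t\le x)\le2x/U_t^{(r)}$.

Decompose at the first visit to $nB$, and put $n'=\#(nB)-1$. The measure in \eqref{e:small} is at most
\[
\sum_{t=0}^{n'}\frac1{U_t^{(r)}}\min\Bigl\{1,\frac{2\delta U_n^{(r)}}{U^{(r)}_{n'-t}}\Bigr\}.
\]
Since $U^{(r)}$ is regularly varying with an index in $[0,1)$, \eqref{e:small} follows from Karamata's theorem.

Next, the Cauchy--Schwarz inequality gives
\[
\Cp_1(A)\ge(\#A)^2\Big/\sum_{t,t'\in A}u(|t-t'|).
\]
For $A=J\cap nB$, the $\mu^{(k)}$-integral of the denominator is at most $2(n+1)\sum_tu(t)^{k+1}=O(n)$. So the denominator is at most $U_n/\vep$ outside a set of measure $O(\vep n/U_n)$. Combining this with \eqref{e:small} for $r=k$ proves (iii).
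\end{proof}

\begin{proof}[Proof of (iv)]
\emph{Step 1: counting measures.} Let $\cL_{j,n}=(w_n/n)\sum_{t\in I_{j,n}}\delta_{t/n}$ and $\cL_{S,n}=(w_n^m/n)\sum_{t\in J_S}\delta_{t/n}$. We have $\PP(\min I_{j,n}\le nx)\to x^{1-\beta}$, and the rescaled renewal walk converges to a stable subordinator. Hence $(I_{j,n}/n,\cL_{j,n})\Rightarrow(R_j,\cL_j)$. We choose the coupling so that this convergence is almost sure.

Let $\cL^p_{S,n}(B)$ be the sum in \eqref{e:LS} with $\cL_{j,n}$ in place of $\cL_j$. Put $G(x,y)=c_\beta|x-y|^{\beta-1}$, which belongs to $L^m(B\times B)$. Let $G_p$ be obtained by averaging $G$ over the cells of the partition in the second variable, and $\tilde G_p$ by averaging in both variables. Since $w_n^2\PP(t,t'\in I_{j,n})=w_nu(|t-t'|)$, \eqref{e:srt} and Karamata's theorem give
\[
\lim_{n\to\infty}\EE\bigl(\cL_{S,n}(B)-\cL^p_{S,n}(B)\bigr)^2=\iint_{B\times B}\bigl(G^m-2G_p^m+\tilde G_p^m\bigr).
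\]
The right side vanishes as $p\to\infty$, because $G_p$ and $\tilde G_p$ converge to $G$ in $L^m$. By Fatou's lemma the limit \eqref{e:LS} exists in $L^2$, and $\cL_{S,n}(B)\to\cL_S(B)$ in probability. The limiting measure is carried by $R_S$ and has mean $|B|$ on $B$.

By \eqref{e:small} with $r=m$, $\one\{J_S\cap nB\ne\emptyset\}\to\one\{\cL_S(B)>0\}$ in probability. Also $J_S/n\Rightarrow R_S$ in the Fell topology, by \cite[Theorem 5.4]{SW}. For open $B$ this gives $\PP(\cL_S(B)>0)\ge\PP(R_S\cap B\neq\emptyset)$, so the two events agree a.s. Endpoints do not matter, since $R_j$ does not hit fixed points.

\emph{Step 2: capacity and cardinality.} By (i), $\EE\Cp_1(J_S\cap nD)=w_n^{-m}\Cp_k(nD)\sim\vartheta_n|D|$. Capacity is subadditive, so for disjoint $B_i$,
\begin{equation}\label{e:add}
\EE\Bigl|\sum_i\Cp_1(J_S\cap nB_i)-\Cp_1\Bigl(J_S\cap\bigcup_inB_i\Bigr)\Bigr|=o(\vartheta_n).
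\end{equation}
Divide $B$ into $p$ equal intervals $B_i$, and put $D_i=U_n\Cp_1(J_S\cap nB_i)-\#(J_S\cap nB_i)$. Applying (ii) and \eqref{e:count} to intervals of length $n|B|/p$, we get
\[
\limsup_{n\to\infty}\,(w_n^m/n)^2\sum_i\EE D_i^2\le Cp^{\,m(1-\beta)-1},
\]
where $C$ does not depend on $p$. The exponent is negative.

For $i<i'$, expand $D_i$ using $e^-$ and $D_{i'}$ using $e^+$. Let $t_1=\min nB_i$, $t_2=\max nB_{i'}$ and $\eta(t)=|U_n\bar F_k(t)-1|$. By \eqref{e:ind},
\[
|\EE D_iD_{i'}|\le w_n^{-m}\sum_{t_1\le t<t'\le t_2}\eta(t-t_1)\,u(t'-t)^m\,\eta(t_2-t').
\]
By \eqref{e:Fr}, $\eta(t)\to0$ uniformly on $[\vep n,n]$ for each $\vep>0$, and $\sum_{t\le n}\eta(t)=o(n)$. One of the three arguments is of order $n$, so the sum is $o(n^2/w_n^m)$. Hence $\EE D_iD_{i'}=o((n/w_n^m)^2)$. Letting $n\to\infty$ and then $p\to\infty$, and using \eqref{e:add}, we obtain
\[
\vartheta_n^{-1}\Cp_1(J_S\cap nB)-\cL_{S,n}(B)\to0\qquad\text{in }L^1.
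\]
The same question for the range of a random walk in its critical dimension is treated, by other means, in \cite{ASS}.

\emph{Step 3: different sets $S$.} If $S\ne S'$, then $R_{S\cup S'}=\emptyset$ a.s. By compactness, the distance between $J_S/n$ and $J_{S'}/n$ a.s.\ stays bounded away from $0$. For disjoint finite sets $A,A'$, decompose at the first visit to one set and the last visit to the other. This gives
\[
\mu(I\text{ meets both }A\text{ and }A')\le2\Cp_1(A)\Cp_1(A')\sup_{t\ge\operatorname{dist}(A,A')}u(t).
\]
For $A=J_S$ and $A'=J_{S'}$, the right side is $O_P(\vartheta_n^2/w_n)=o_P(\vartheta_n)$. The Bonferroni inequalities, \eqref{e:add} and Steps 1 and 2 complete the proof.
\end{proof}

\section{Tail estimates and examples}\label{a:tail}

\begin{proof}[Proof of Proposition \ref{p:tail}(i)]
For $s\in(\ell_1,\ell)$, the chord slope of $\phi$ over $[\ell_1,s]$ is at most $\phi'(s)$, and the chord slope over $[s,\ell]$ is at least $\phi'(s)$.

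Suppose that $\beta$ is not critical. Then $\alpha<1$, and $\ell\ge\lambda^2\ell_1$ for some $\lambda>1$ and all large $n$. If $\lambda s\le\ell$, the second slope is at least the average of $\phi'$ over $[s,\lambda s]$. Otherwise $s/\lambda\ge\ell_1$, and the first slope is at most the average of $\phi'$ over $[s/\lambda,s]$. By \eqref{e:rv}, each of these averages differs from $\phi'(s)$ by at least a fixed factor $1+\delta$.

If $\beta$ is critical, then $\alpha=0$ and $h$ is regularly varying with index $1$. Since $\kappa<1$, we have $\phi(\ell)\ge\lambda^2\phi(\ell_1)$ for some $\lambda>1$. Apply the same argument to the concave function $q$ on $[\phi(\ell_1),\phi(\ell)]$. Its chord slopes are the reciprocals of those of $\phi$, and $q'$ is regularly varying with index $-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:tail}(ii)]
Throughout, $y\le(j-1/2)\tau$.

\emph{Step 1.} For all $r,z\ge0$,
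\begin{equation}\label{e:shift}
\PP\Bigl(\Sigma_j>y-r,\ \min_{i\le j}\xi_i>z\Bigr)\le j^{1+2jr/\tau}e^{rq'(z)}\,\PP(\Sigma_j>y).
\end{equation}
To see this, let $r\le\tau/(2j)$ and add $r$ to the smallest $\xi_i$. Either $\Sigma_j$ increases by $r$, or all the $\xi_i$ exceed $\tau-r$. In both cases the new sum exceeds $y$. By concavity of $q$,
\[
\PP(\xi_1+r>t,\ \xi_1>z)\le e^{rq'(z)}\PP(\xi_1>t,\ \xi_1>z)\qquad\text{for all }t.
\]
So the left side of \eqref{e:shift} is at most $je^{rq'(z)}\PP(\Sigma_j>y,\ \min_{i\le j}\xi_i>z)$. For larger $r$, iterate this bound.

\emph{Step 2.} For fixed $A\ge0$, subexponentiality gives
\[
\limsup_{x\to\infty}\PP(\xi_1+\xi_2>x,\ A<\xi_1\le x)/\bar H(x)\le\bar H(A).
\]
This has two consequences. First, the quantity
\[
\eta(A)=\sup_x\PP(\xi_1+\xi_2>x,\ \xi_1\wedge\xi_2>A)/\bar H(x)
\]
is finite and vanishes as $A\to\infty$. Second, since $e^{zq'(x)}\le\bar H(x-z)/\bar H(x)$, we have, as in \cite{P},
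\[
\limsup_{x\to\infty}\int_A^xe^{zq'(x)}H(dz)\le\bar H(A).
\]
By concavity, $q'(z)e^{(z)q'(z\vee x)-q(z)}$ is at least $q'(x)e^{xq'(x)-q(x)}$ for $z\le x$, and at most this value for $z\ge x$. So the integral of $e^{zq'(z)}H(dz)$ over $[x,2x]$ is at most $2\int_{x/2}^xe^{zq'(x)}H(dz)$, which tends to $0$. Taking $x=\tau/2$,
\begin{equation}\label{e:tilt}
\limsup_{\tau\to\infty}\int_A^\tau e^{zq'(z\vee\tau/2)}H(dz)\le\bar H(A).
\end{equation}

\emph{Step 3.} We claim that for each $A\ge0$ and all sufficiently large $\tau$,
\begin{equation}\label{e:kesten}
\PP\Bigl(\Sigma_{j+1}>y,\ \min_{i\le j+1}\xi_i>A\Bigr)\le\vep(A)\,\PP(\Sigma_j>y),
\end{equation}
where $\vep(A)=C(\eta(A)+\bar H(A))$ and $C$ depends only on $j$.

If two of the $j+1$ variables have sum at most $\tau$, merge them into one term. Conditioning on the others, we see that this case has probability at most $\binom{j+1}2\eta(A)\PP(\Sigma_j>y)$.

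Otherwise let $z$ be the smallest variable. All the others then exceed $z\vee\tau/2$. The case $z\le\tau$ is covered by \eqref{e:shift} with $r=z$, and by \eqref{e:tilt}. The case $z>\tau$ has probability $\bar H(\tau)^{j+1}\le\bar H(\tau)\PP(\Sigma_j>y)$. This proves \eqref{e:kesten}.

\emph{Step 4.} Conditioning on additional nonnegative terms only lowers $y$. So \eqref{e:kesten} with $A=0$ gives $\PP(\Sigma_i>y)\le C^i\PP(\Sigma_j>y)$ for all $i\ge j$, with a new constant $C$. By \eqref{e:shift} with $z=0$,
\begin{equation}\label{e:expo}
\PP(\Sigma_j>y-r)\le Ce^{Cr}\,\PP(\Sigma_j>y),\qquad r\ge0.
\end{equation}
Apply \eqref{e:kesten} to each choice of $j+1$ among the $N$ terms. The probability that $\Sigma>y$ and more than $j$ of $\xi_1,\ldots,\xi_N$ exceed $A$ is then at most a constant times
\[
\vep(A)\;\EE\Bigl[\binom N{j+1}C^N\Bigr]\;\EE e^{CW_0}\;\PP(\Sigma_j>y).
\]

If at most $j$ of them exceed $A$, then $\Sigma'\le W_A$, where $W_A$ is the sum of $W_0$ and the terms not exceeding $A$. The variable $W_A$ has all exponential moments and is independent of the terms above $A$. By \eqref{e:expo}, this case contributes at most a constant times $\EE[e^{CW_A};\,W_A>A']\,\PP(\Sigma_j>y)$. Let $\tau,A'\to\infty$, and then let $A\to\infty$.
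\end{proof}

It remains to check the critical cases of Example \ref{x:1} and the formula in Remark \ref{r:cent}. In these cases $\rho_n=\ell-\ell_1\sim\log\ell$.

If $q(x)=(\log x)^c$, then $(\log\phi')'(s)=O(s^{1/c-1})$, so $\kappa=1$. If $q(x)=c\log x\log\log x$, then
\[
\rho_n=q(\phi(\ell))-q(\phi(\ell_1))\sim c\log\ell\,\cdot\log\frac{\phi(\ell)}{\phi(\ell_1)}.
\]
Hence $\phi(\ell_1)/\phi(\ell)\to e^{-1/c}$, and this limit is $\kappa$ because $h$ is regularly varying with index $1$.

Finally, let $q(x)=x^\alpha$ with $0<\alpha<1$. Then $V(U_n)=o(a_n)$, and $\phi(\ell-z)=\phi(\ell)-za_n+o(a_n)$ uniformly for $0\le z\le2\rho_n$. For $z\sim\rho_n$ this gives
\[
\frac n{k!\,U_n}\,Q_k\bigl(k\phi(\ell)-za_n;0\bigr)\sim\frac{z^me^{z-\rho_n}}{k!\,m!}.
\]
So \eqref{e:dn} holds with $d_n=k\phi(\ell)-za_n$ and $z=\rho_n-m\log\rho_n+\log(m!\,k!)+o(1)$.

\end{document}
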